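\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Cc}{{\mathcal{C}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Hc}{{\mathcal{H}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\gf}{{\mathfrak{g}}}
\newcommand{\nf}{{\mathfrak{n}}}
\newcommand{\uf}{{\mathfrak{u}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\begin{document}

\title{Tate Resolutions for Flag Varieties}
\author{Claude}
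\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an equivariant formula for all maps in the Tate resolution of
any irreducible homogeneous vector bundle on any flag variety $G/P$ in
characteristic $0$, embedded by any ample line bundle. Each map is a
Jacobian composed with an explicit automorphism built from Casimir
operators. This extends the theorem of Cox and Materov on line bundles
over the Segre embedding of $\P^a\times\P^b$. For Segre--Veronese
embeddings, and for all sufficiently ample embeddings of $G/P$, we also
prove that every one of these maps permitted by the grading is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$ and a finite dimensional vector
space $W$ with dual $V$. Under the Bernstein--Gelfand--Gelfand
correspondence \cite{BGG}, a coherent sheaf $\Fc$ on $\P(W)$ is encoded
by an exact complex $T^\bullet(\Fc)$ of free modules over $E=\ext V$,
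its \emph{Tate resolution}. Eisenbud, Fl{\o}ystad and Schreyer
\cite{EFS} proved that
\[
 T^m(\Fc)=\bigoplus_{p+i=m}\ed(-p)\otimes H^i(\Fc(p)),
 \qquad \ed=\ext W.
\]
The components of the differential which preserve $i$ come from
multiplication by $W$. Those which lower $i$, the \emph{diagonal maps},
are harder to find, and they are the ones that produce formulas for
resultants and Chow forms \cite{ES}.

Cox \cite{Cox} expressed the diagonal maps for line bundles on Veronese
varieties by Bezoutians. Cox and Materov \cite{CM1} treated line bundles
on the Segre embedding of $\P^a\times\P^b$. Their maps are equivariant,
and are given by the toric Jacobian and by Sylvester forms. They asked
about general Segre--Veronese embeddings, for which they later computed
the regularity \cite{CM2}. They also showed that Tate resolutions
determine Weyman complexes \cite{CM3}. Explicit maps in various toric
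cases appear in \cite{DE,Kh1,Kh2,WZ}, and \cite{BE,GZ} construct Tate
resolutions and Weyman complexes on toric varieties from \v Cech
complexes. Homogeneous bundles on projective space, and certain other
homogeneous bundles with pure Tate resolutions, are studied in
\cite{EFS,Fl}.

In this paper we find the maps in the full generality of Bott's theorem.
Thus $X=G/P$ is any flag variety, $\Oc_X(1)$ is any ample line bundle, of
weight $\lambda$, and $\Fc$ is any irreducible homogeneous bundle, of
weight $\mu$. The grading permits a map from the summand with twist $p$
to the summand with twist $q=p+k+1$ exactly when the line
$\mu+\rho+t\lambda$ crosses $k$ root hyperplanes for $p<t<q$. We prove
that this map can be taken to be
\[
 d_{p,q}=(-1)^{kp+\binom{k+1}{2}}\,J_{p,q}\circ\Theta_{p,q}
\]
(Theorem~\ref{main}). Here $J_{p,q}$ is given by the Jacobian of $k+1$
sections of $\Oc_X(1)$ in the directions of those $k$ roots, and
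$\Theta_{p,q}$ is an automorphism given by an explicit polynomial in
Casimir operators. On $\P^a\times\P^b$ the automorphism contributes only
a scalar, and we get back the maps of \cite{CM1}. It cannot be omitted
for the twisted cubic. The hypothesis on $K$ is also necessary, since
equivariant differentials need not exist in any positive characteristic.

We then prove that all of the $d_{p,q}$ are nonzero for Segre--Veronese
embeddings, for line bundles on products of flag varieties of Picard rank
one, and for all $\Fc$ once $\Oc_X(1)$ is sufficiently ample
(Theorem~\ref{nonzero}). For the remaining embeddings the formula still
holds, but we do not know whether some $d_{p,q}$ can vanish.

The proof of the formula transfers a differential to cohomology by
homological perturbation, as is done for the \v Cech complex in
\cite{EFS}. We use Kostant's Hodge decomposition \cite{Ko} instead.
Transfer along a Green operator appears in Merkulov's work on K\"ahler
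manifolds \cite{Me}, and Calderbank and Diemer \cite{CD} used Kostant's
operator to transfer products in parabolic geometry. The additional point
here is that the transferred maps factor through Jacobians. The case
$k=0$ is one of the cup products studied by Dimitrov and Roth \cite{DR}.

Section~2 fixes conventions. Section~3 describes the terms and the shape
of the resolution, and Section~4 constructs the maps and proves the main
theorem. Section~5 treats nonvanishing. Section~6 writes the maps in
coordinates for Segre--Veronese embeddings and compares them with
\cite{CM1}.

\section{Background on Tate Resolutions}

\subsection{Exterior algebras}
We put $W$ in degree $1$ and $V$ in degree $-1$, and let $E$ act on
$\ed=\ext W$ by contraction from the right. Then $\ed$ is free of rank
one. A linear map $\varphi:\ext^rW\otimes M\to M'$ extends uniquely to a
degree $0$ homomorphism $\ed(-p)\otimes M\to\ed(-p-r)\otimes M'$, namely
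\begin{equation}\label{extend}
 f_1\wedge\dots\wedge f_s\otimes z\longmapsto
 \sum_{|I|=r}\sgn(I,I^c)\,f_{I^c}\otimes\varphi(f_I\otimes z),
\end{equation}
where $f_I$ is the ordered wedge product of the $f_i$, $i\in I$. Every
degree $0$ homomorphism has this form, and we use one name for both maps.

\subsection{Tate resolutions}\label{recognize}
For $m\gg0$, multiplication of sections gives an exact complex
\begin{equation}\label{tail}
 \ed(-m)\otimes H^0(\Fc(m))\longrightarrow
 \ed(-m-1)\otimes H^0(\Fc(m+1))\longrightarrow\cdots.
\end{equation}
One defines $T^\bullet(\Fc)$ by continuing \eqref{tail} to the left with
a minimal free resolution of its first kernel \cite[\S4]{EFS}. Minimal
resolutions are unique. Hence any exact minimal complex of finitely
generated free graded $E$-modules which agrees with \eqref{tail} in large
degrees is isomorphic to $T^\bullet(\Fc)$.

\section{Tate Resolutions for Embeddings of $G/P$}

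\subsection{Homogeneous bundles}
Let $G$ be a split, simply connected semisimple group with Lie algebra
$\gf$. Fix a split maximal torus and a Borel subgroup $B$ containing it,
with positive roots $\Phi^+$, their half sum $\rho$, and nilradical
$\nf$. Normalize the invariant form so that the short roots of each simple
factor have squared length $2$. For $\beta\in\Phi^+$ choose rational root
vectors $X_\beta\in\gf_\beta$ and $Y_\beta\in\gf_{-\beta}$ with
$(X_\beta,Y_\beta)=1$. All of our constructions are defined over $\Q$, so
in proofs we may take $K=\C$.

Let $V_\nu$ be the irreducible module of highest weight $\nu$. A vector
of $V_\nu$ is \emph{extremal} if it is nonzero and its weight is conjugate
to $\nu$ under the Weyl group. The Casimir operator $\Cas$ acts on both
$V_\nu$ and $V_\nu^*$ by $|\nu+\rho|^2-|\rho|^2$. Matrix coefficients
$g\mapsto\langle\varphi,gv\rangle$ give a decomposition
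\begin{equation}\label{PW}
 A=K[G]=\bigoplus_\nu V_\nu^*\otimes V_\nu.
\end{equation}
We regard $A$ as a $G$-module by left translation, which acts on the
factors $V_\nu^*$. The action of $\gf$ on the factors $V_\nu$ is by
derivations of $A$ commuting with $G$. We call its weights \emph{right
weights}, and we write $D_\beta$ for the derivation given by $Y_\beta$:
\[
 (D_\beta f)(g)=\frac{d}{dt}\Big|_{t=0}f(g\exp tY_\beta).
\]

Let $P\supset B$ be a parabolic subgroup with standard Levi subgroup $L$.
Let $\uf$ be the nilradical of its Lie algebra, $\Phi(\uf)$ the set of
roots of $\uf$, and $\uf^-$ the opposite nilradical. An ample line bundle
$\Oc_X(1)$ on $X=G/P$ is given by a weight $\lambda$ which is orthogonal
to the roots of $L$ and positive on $\Phi(\uf)$. Let $\xi$ be a highest
weight vector of $V=V_\lambda$. Then $X$ is embedded in $\P(W)$, where
\[
 W=H^0(\Oc_X(1))=V^*\otimes\xi\subset A.
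\]
An irreducible homogeneous bundle $\Fc$ on $X$ is given by a weight $\mu$
which is dominant for $L$. It is the direct image of the line bundle on
$G/B$ whose local sections are the functions satisfying
$f(gb)=\mu(b)f(g)$ for $b\in B$. We regard $\Fc$ as a sheaf on $\P(W)$.

\subsection{The shape of the resolution}
For $p\in\Z$ put
\[
 \chi_p=\mu+p\lambda+\rho,
\]
and call $p$ \emph{regular} if $\chi_p$ is orthogonal to no root. In that
case $\chi_p=w_p(\nu_p+\rho)$ for a unique dominant weight $\nu_p$ and a
unique Weyl group element $w_p$. Set
\[
 \Phi_p=\{\beta\in\Phi^+:(\chi_p,\beta)<0\},\qquad
 \kappa_p=w_p\nu_p=\mu+p\lambda+\sum_{\beta\in\Phi_p}\beta.
\]
Since $\kappa_p$ lies in the closure of the chamber of $\chi_p$,
\begin{equation}\label{signs}
 (\kappa_p,\beta)\le0\ \text{ for }\beta\in\Phi_p,\qquad
 (\kappa_p,\beta)\ge0\ \text{ for }\beta\in\Phi^+\setminus\Phi_p.
\end{equation}
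Let $v_p\in V_{\nu_p}$ be an extremal vector of weight $\kappa_p$, and put
\[
 H_p=V_{\nu_p}^*\otimes v_p\subset A.
\]
Let $\pi_p:A\to H_p$ be the projection which kills the other summands of
\eqref{PW} and the other right weights.

By Bott's theorem \cite{Bo}, $\Fc(p)$ has no cohomology unless $p$ is
regular, and then its only cohomology is $H_p$, in degree $|\Phi_p|$.
Therefore
\begin{equation}\label{terms}
 T^m(\Fc)=\bigoplus_{p\ \mathrm{regular},\ p+|\Phi_p|=m}\ed(-p)\otimes H_p.
\end{equation}

The sets $\Phi_p$ decrease from $\Phi(\uf)$ to $\emptyset$ as $p$ grows.
Call a pair of regular integers $p<q$ \emph{admissible} if
\[
 q=p+k+1,\qquad\text{where } k=|\Phi_p\setminus\Phi_q|.
\]
A minimal differential on \eqref{terms} consists of one map
$\ext^{k+1}W\otimes H_p\to H_q$ for each admissible pair. The diagonal
maps are those with $k>0$.

For example, take $X=\mathrm{SL}_3/B$, $\lambda=\rho$ and
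$\mu=-4\omega_2$. The admissible pairs with $k>0$ are $(-2,0)$, $(0,2)$
and $(2,4)$. The sets $\Phi_p\setminus\Phi_q$ are $\{\alpha_1\}$,
$\{\alpha_1+\alpha_2\}$ and $\{\alpha_2\}$, respectively.

To fix signs, we order $\Phi^+$ so that every $\Phi_p$ is a final segment.

\subsection{Kostant's complex}
Let $\varepsilon_\beta\in\nf^*$ be the basis dual to the $X_\beta$, and
let $\iota_\beta$ be left contraction with $X_\beta$ on $\ext\nf^*$. The
Lie algebra cohomology differential on $\ext\nf^*\otimes V_\nu$ is
\[
 \partial=\partial_0\otimes1+\sum_{\beta\in\Phi^+}
 (\varepsilon_\beta\wedge{-})\otimes X_\beta,
\]
where $\partial_0$ is the differential with trivial coefficients.

\begin{theorem}[Kostant {\cite[\S5]{Ko}}]\label{kostant}
There is an operator $\partial_0^*$ of degree $-1$ and weight $0$ on
$\ext\nf^*$ such that, for every $\nu$, the operator
\[
 \partial^*=\partial_0^*\otimes1+\sum_{\beta\in\Phi^+}\iota_\beta\otimes Y_\beta
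\]
is adjoint to $\partial$ for a positive definite Hermitian form. The
Laplacian $\Box=\partial\partial^*+\partial^*\partial$ acts on vectors of
weight $\tau$ by $\frac12(|\nu+\rho|^2-|\tau+\rho|^2)$. Its kernel has one
basis vector for each Weyl group element $w$. This is the wedge product
of the $\varepsilon_\beta$ with $w^{-1}\beta<0$, tensored with an extremal
vector of weight $w\nu$, and it has weight $w(\nu+\rho)-\rho$.
\end{theorem}

We apply this to the factors $V_\nu$ in \eqref{PW}. Let $C_p^i$ be the
subspace of $\ext^i\nf^*\otimes A$ of total right weight $\mu+p\lambda$,
and let $C_p=\bigoplus_iC_p^i$. Then
\begin{equation}\label{hodge}
 C_p=\ker\Box\oplus\im\partial\oplus\im\partial^*.
\end{equation}
Both $\partial$ and $\partial^*$ kill the first summand, and $\Box$ has
positive eigenvalues on the other two. In terms of the $G$-module
structure of $A$,
\begin{equation}\label{laplace}
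 \Box=1\otimes\tfrac12\big(\Cas+|\rho|^2-|\chi_p|^2\big)\quad\text{on }C_p.
\end{equation}
The kernel of $\Box$ on $C_p$ is zero unless $p$ is regular. For regular
$p$ it is $\varepsilon_p\otimes H_p$, where $\varepsilon_p$ is the ordered
wedge product of the $\varepsilon_\beta$, $\beta\in\Phi_p$.

\section{The Maps in the Tate Resolution for Embeddings of $G/P$}

For an admissible pair $(p,q)$ we write
\[
 \Gamma=\Phi_p\setminus\Phi_q=\{\beta_1<\dots<\beta_k\}.
\]

\subsection{Jacobian maps}
The \emph{Jacobian along $\Gamma$} of $f_0,\dots,f_k\in W$ is
\[
 J_\Gamma(f_0,\dots,f_k)=\det\begin{pmatrix}
 f_0&\cdots&f_k\\
 D_{\beta_1}f_0&\cdots&D_{\beta_1}f_k\\
 \vdots&&\vdots\\
 D_{\beta_k}f_0&\cdots&D_{\beta_k}f_k
 \end{pmatrix}\in A.
\]
It defines an equivariant map $J_{p,q}:\ext^{k+1}W\otimes H_p\to H_q$ by
\begin{equation}\label{Jdef}
 J_{p,q}(f_0\wedge\dots\wedge f_k\otimes h)
 =\pi_q\big(J_\Gamma(f_0,\dots,f_k)\,h\big).
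\end{equation}
The following integration by parts shows that a single cofactor
determines this map.

\begin{lemma}\label{parts}
Define $J':W^{\otimes(k+1)}\otimes H_p\to H_q$ by
\[
 J'(f_0\otimes\dots\otimes f_k\otimes h)=
 \pi_q\big(f_k\,\det(D_{\beta_i}f_{j-1})_{1\le i,j\le k}\;h\big).
\]
Then
\[
 J'(f_0\otimes\dots\otimes f_k\otimes h)=
 \frac{(-1)^k}{k+1}\,J_{p,q}(f_0\wedge\dots\wedge f_k\otimes h).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. It is enough to show that $J'$ is alternating in
$f_0,\dots,f_k$, for then each of the $k+1$ terms in the expansion of
$J_\Gamma$ along its first row contributes $(-1)^kJ'$. Clearly $J'$ is
alternating in $f_0,\dots,f_{k-1}$. If $f_{k-1}=f_k=f$, we move $f$ into
the last column and use $fD_\beta f=\frac12D_\beta(f^2)$. So it suffices
to prove that
\begin{equation}\label{exactform}
 \pi_q\big(\det(D_{\beta_i}t_j)\,h\big)=0
 \quad\text{for all }t_1,\dots,t_k\in A.
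\end{equation}

A root which is a sum of two elements of $\Gamma$ is negative on $\chi_p$
and positive on $\chi_q$, so it lies in $\Gamma$. Hence the $Y_{\beta_i}$
span a nilpotent Lie algebra $\nf_\Gamma$ of dimension $k$, acting on $A$
by derivations. In its cochain algebra $\ext\nf_\Gamma^*\otimes A$, the
determinant in \eqref{exactform} is the coefficient of the top degree form
\[
 dt_1\wedge\dots\wedge dt_k=d(t_1\,dt_2\wedge\dots\wedge dt_k).
\]
The differential vanishes on $\ext^{k-1}\nf_\Gamma^*$, because the adjoint
action of $\nf_\Gamma$ is traceless. Therefore
$\det(D_{\beta_i}t_j)=\sum_iD_{\beta_i}u_i$ for some $u_i\in A$.

Let $\beta\in\Gamma$. By \eqref{signs} we have
$|\kappa_p-\beta|>|\kappa_p|$, so $\kappa_p-\beta$ is not a weight of
$V_{\nu_p}$, and $D_\beta h=0$. Likewise $\kappa_q+\beta$ is not a weight
of $V_{\nu_q}$, so $\pi_qD_\beta=0$. The left side of \eqref{exactform}
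is thus $\sum_i\pi_qD_{\beta_i}(u_ih)=0$.
\end{proof}

\subsection{Casimir operators}
For $1\le j\le k$, let $\Cas_j$ be the operator on
$W^{\otimes(k+1)}\otimes H_p$ which acts as the Casimir operator on the
tensor product of $H_p$ with the first $j$ copies of $W$, and as the
identity on the other copies. Put
\[
 \Box_j=\tfrac12\big(\Cas_j+|\rho|^2-|\chi_{p+j}|^2\big),\qquad
 R_j=r(\Box_j),\qquad
 r(e)=\begin{cases}1/e&e>0,\\ 1&e\le0.\end{cases}
\]
No decomposition of tensor products is needed to write down $R_j$. The
operator $\Box_j$ is diagonalizable, and its eigenvalues lie in the finite
set
\[
 Z_j=\big\{\tfrac12(|\nu_p+\tau+\rho|^2-|\chi_{p+j}|^2):
 \tau\text{ a weight of }V^{\otimes j}\big\},
\]
so that
\[
 R_j=\sum_{e\in Z_j}r(e)\prod_{e'\in Z_j\setminus\{e\}}
 \frac{\Box_j-e'}{e-e'}.
\]
Let $\pr:W^{\otimes(k+1)}\to\ext^{k+1}W$ be the wedge product, and let
\[
 \Alt(f_0\wedge\dots\wedge f_k)=
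 \sum_\sigma\sgn(\sigma)\,f_{\sigma(0)}\otimes\dots\otimes f_{\sigma(k)}.
\]
We define an equivariant endomorphism of $\ext^{k+1}W\otimes H_p$ by
\begin{equation}\label{Thetadef}
 \Theta_{p,q}=\frac1{k+1}\,\pr\circ R_k\cdots R_1\circ\Alt.
\end{equation}
For $k=0$ it is the identity.

\begin{lemma}\label{positive}
$\Theta_{p,q}$ is an automorphism, with positive real eigenvalues.
\end{lemma}

\begin{proof}
Give $W$ and $H_p$ inner products invariant under a maximal compact
subgroup of $G$. Isotypic components are orthogonal and $r>0$, so each
$R_j$ is self-adjoint and positive definite. For $i<j$, the operator $R_i$
is an equivariant endomorphism of $W^{\otimes j}\otimes H_p$, so it
commutes with $R_j$. Hence $R_k\cdots R_1$ is positive definite. Now
$\Alt\circ\pr$ is $(k+1)!$ times the orthogonal projection onto the
alternating tensors. So $\Alt$ identifies $\Theta_{p,q}$ with $k!$ times
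the compression of $R_k\cdots R_1$ to this subspace, which is again
positive definite.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\Fc$ be an irreducible homogeneous vector bundle on $X=G/P$, and let
$X$ be embedded by an ample line bundle. The Tate resolution of $\Fc$ is
the $G$-equivariant complex with terms \eqref{terms} whose differential
has the component
\[
 d_{p,q}=(-1)^{kp+\binom{k+1}{2}}\,J_{p,q}\circ\Theta_{p,q}
 \;:\;\ext^{k+1}W\otimes H_p\longrightarrow H_q
\]
for each admissible pair $(p,q)$, where $k=q-p-1$. The maps $J_{p,q}$ and
$\Theta_{p,q}$ are defined in \eqref{Jdef} and \eqref{Thetadef}.
\end{theorem}

\begin{proof}
\emph{Step 1: an exact complex.}
Elements of $W\subset A$ have right weight $\lambda$ and are killed by the
derivations given by $\nf$. So multiplication by $f\in W$ maps $C_p^i$ to
$C_{p+1}^i$ and commutes with $\partial$. By \eqref{extend} we get
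\[
 \omega:\ed(-p)\otimes C_p^i\longrightarrow\ed(-p-1)\otimes C_{p+1}^i,
\]
and $\omega^2=0$ because $A$ is commutative. On $\ed(-p)\otimes C_p$ put
$\delta=(-1)^p\partial$ and $\delta^*=(-1)^p\partial^*$. Then
$\delta\omega+\omega\delta=0$, so $\delta+\omega$ is a differential on
\[
 \Cc^m=\bigoplus_{p+i=m}\ed(-p)\otimes C_p^i.
\]

Let $\{s_l\}$ be a basis of $W$. These functions have no common zero on
the affine variety $G$, so $\sum_ls_lt_l=1$ for some $t_l\in A$. Passing
to weight components, we may assume that each $t_l$ has right weight
$-\lambda$. The anticommutator of $\omega$ with the operator
\[
 u\otimes c\longmapsto\sum_l(s_l\wedge u)\otimes t_lc
\]
is $\sum_ls_lt_l=1$. So $\omega$ is exact for each fixed $i$. As
$0\le i\le\dim\nf$, the complex $\Cc$ has a finite filtration with exact
quotients, and is exact.

\emph{Step 2: passage to a minimal complex.}
Let $\Hc\subset\Cc$ be the kernel of $\Box$. We identify $\Hc^m$ with the
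right side of \eqref{terms} by means of the vectors $\varepsilon_p$.
Consider the map
\[
 \Hc^m\oplus(\im\delta^*)^m\oplus(\im\delta^*)^{m-1}\longrightarrow\Cc^m,
 \qquad(x,y,z)\longmapsto x+y+\delta z+\omega z.
\]
Without the term $\omega z$, it is an isomorphism preserving the twist
$p$, by \eqref{hodge}. That term raises the twist, and only finitely many
twists occur in $\Cc^m$. So the map is an isomorphism. It follows that
\[
 \Cc'=\im\delta^*\oplus(\delta+\omega)(\im\delta^*)
\]
is an exact subcomplex, and that $\Hc\to\Cc/\Cc'$ is an isomorphism of
$E$-modules. This makes $\Hc$ an exact complex. Let $d$ be its
differential.

Let $\pi:\Cc\to\Hc$ be the projection given by \eqref{hodge}. Put
$R=r(\Box)$ and $Q=R\delta^*=\delta^*R$, so that
$\delta Q+Q\delta=1-\pi$. Given $x\in\Hc$, let
\[
 y=\sum_{k\ge0}(-Q\omega)^kx.
\]
The sum is finite because $Q$ lowers $i$. We have $y=x-Q\omega y$. Thus
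$y\equiv x$ modulo $\Cc'$, and
\[
 (\delta+\omega)y=(1-\delta Q)\omega y=\pi\omega y+Q\delta\omega y
 \equiv\pi\omega y\pmod{\Cc'}.
\]
Therefore
\begin{equation}\label{transfer}
 d=\sum_{k\ge0}\pi\omega(-Q\omega)^k.
\end{equation}
The $k$th term raises the twist by $k+1$, so $(\Hc,d)$ is minimal. For
$m\gg0$ we have $\Hc^m=\ed(-m)\otimes H^0(\Fc(m))$, which lies in the part
of $\Cc$ with $i=0$, and there $d=\omega$. By Section~\ref{recognize},
$(\Hc,d)$ is the Tate resolution of $\Fc$.

\emph{Step 3: the derivatives.}
The formula for $\partial^*$ in Theorem~\ref{kostant} and the Leibniz rule
show that, for $f\in W$,
\[
 \partial^*f-f\partial^*=\sum_{\beta\in\Phi^+}(D_\beta f)\,\iota_\beta.
\]
Call this operator $\nabla_f$, and let $\nabla$ be the $E$-linear
extension of $f\otimes c\mapsto\nabla_fc$. If $z$ has twist $t$ and
$\partial^*z=0$, then
\[
 -Q\omega z=(-1)^tR\,\partial^*\omega z=(-1)^tR\nabla z.
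\]
Since $\partial^*$ kills both $\Hc$ and the image of $Q$, this applies to
every factor $-Q\omega$ in \eqref{transfer}. The twists that occur are
$t=p,\dots,p+k-1$. Hence the component $d_{p,q}$ of $d$ sends
$f_0\wedge\dots\wedge f_k\otimes h$ to
\begin{equation}\label{nested}
 (-1)^{kp+\binom k2}\sum_\sigma\sgn(\sigma)\,
 \pi\Big(f_{\sigma(k)}\,R\nabla_{f_{\sigma(k-1)}}\cdots
 R\nabla_{f_{\sigma(0)}}(\varepsilon_p\otimes h)\Big).
\end{equation}

\emph{Step 4: the Jacobian.}
Expand each $\nabla_f$ in \eqref{nested} as a sum over roots. For fixed
positive roots $\gamma_1,\dots,\gamma_j$, the map
\[
 M_j:W^{\otimes j}\otimes H_p\longrightarrow C_{p+j},\qquad
 f_0\otimes\dots\otimes f_{j-1}\otimes h\longmapsto
 \iota_{\gamma_j}\cdots\iota_{\gamma_1}\varepsilon_p\otimes
 h\prod_{l=1}^jD_{\gamma_l}f_{l-1}
\]
is $G$-equivariant, since the $D_\gamma$ commute with left translations.
So \eqref{laplace} gives $RM_j=M_jR_j$. Using this for $j=1,\dots,k$ in
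turn, we can delete every $R$ from \eqref{nested} and instead apply
$R_k\cdots R_1$ to the tensor
$f_{\sigma(0)}\otimes\dots\otimes f_{\sigma(k)}\otimes h$.

On $C_q$, the projection $\pi$ takes the coefficient of $\varepsilon_q$
and applies $\pi_q$. Our ordering of the roots gives
$\varepsilon_p=\varepsilon_{\beta_1}\wedge\dots\wedge
\varepsilon_{\beta_k}\wedge\varepsilon_q$. So the coefficient of
$\varepsilon_q$ in $\iota_{\gamma_k}\cdots\iota_{\gamma_1}\varepsilon_p$
is zero unless $(\gamma_1,\dots,\gamma_k)$ is a permutation of
$(\beta_1,\dots,\beta_k)$, and then it is the sign of that permutation.
The sum over the $\gamma_l$ is therefore the determinant in
Lemma~\ref{parts}, and
\[
 d_{p,q}=(-1)^{kp+\binom k2}\,J'\circ R_k\cdots R_1\circ\Alt.
\]
By that lemma, $J'=\frac{(-1)^k}{k+1}J_{p,q}\circ\pr$. The theorem follows.
\end{proof}

\begin{remark}
The functor of \cite{CM3} turns Theorem~\ref{main} into equivariant
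formulas for the differentials in the Weyman complexes of $\Fc$. If $\Fc$
is an Ulrich bundle, then there is only one diagonal map, and its
determinant is a power of the Chow form of $X$ \cite{ES}. The Pl\"ucker
embedding of every Grassmannian has an irreducible homogeneous Ulrich
bundle \cite{CMR}. The theorem gives the resulting matrix without the free
resolution of $\Fc$ that is used in \cite{ES}.
\end{remark}

\section{Nonvanishing of the Maps}

\subsection{A criterion}
For an admissible pair $(p,q)$, put
\[
 Y_\Gamma=Y_{\beta_1}\wedge\dots\wedge Y_{\beta_k}\in\ext^k\uf^-,\qquad
 \eta=\xi\wedge Y_{\beta_1}\xi\wedge\dots\wedge Y_{\beta_k}\xi
 \in\ext^{k+1}V.
\]
The factors of $\eta$ are nonzero and have distinct weights, so
$\eta\ne0$. Its weight is $\kappa_q-\kappa_p$.

\begin{lemma}\label{criterion}
The map $d_{p,q}$ is nonzero if and only if some equivariant map
$\ext^{k+1}V\otimes V_{\nu_p}\to V_{\nu_q}$ is nonzero on
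$\eta\otimes v_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{positive}, $d_{p,q}\ne0$ if and only if $J_{p,q}\ne0$. If
$h=\varphi\otimes v_p$, then $J_\Gamma(f_0,\dots,f_k)h$ is the matrix
coefficient
\[
 g\longmapsto\big\langle f_0\wedge\dots\wedge f_k\otimes\varphi,\
 g(\eta\otimes v_p)\big\rangle.
\]
It has right weight $\kappa_q$, and $\pi_q$ replaces $\eta\otimes v_p$ by
its $V_{\nu_q}$-isotypic component.
\end{proof}

We need two known facts. Let $u_1\in M_1$ and $u_2\in M_2$ be extremal
vectors, of weights $\tau_1$ and $\tau_2$, in irreducible modules of a
connected reductive group.
\begin{enumerate}
\item[(F1)] Some equivariant map from $M_1\otimes M_2$ to an irreducible
module takes $u_1\otimes u_2$ to an extremal vector.
\item[(F2)] Let $\Psi$ be a system of positive roots for which $\tau_1$ is
dominant. Let $z$ be a vector of weight $\tau_1+\tau_2$ in a finite
dimensional module $M$, and suppose that
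\[
 (\gf_\gamma)^{\max(0,-\langle\tau_2,\gamma^\vee\rangle)+1}z=0
 \quad\text{for all }\gamma\in\Psi.
\]
Then some equivariant map $M_1\otimes M_2\to M$ takes $u_1\otimes u_2$ to
$z$.
\end{enumerate}
Fact (F1) follows from Kostant's strengthening of the PRV conjecture,
proved by Kumar \cite{Ku} and Mathieu \cite{Ma}: the submodule generated
by $u_1\otimes u_2$ contains the irreducible module with extremal weight
$\tau_1+\tau_2$. Fact (F2) is the mechanism of Kumar's proof
\cite[\S2]{Ku}. Indeed, let $\mathfrak b'$ be the Borel subalgebra given
by $\Psi$. By Joseph \cite{Jo}, the displayed relations are defining
relations for the Demazure module $U(\mathfrak b')u_2$. So $z$ gives a
$\mathfrak b'$-map $Ku_1\otimes U(\mathfrak b')u_2\to M$. By Frobenius
reciprocity, this is an invariant $M$-valued section of a line bundle on
an orbit closure in the product of two full flag varieties. It extends to
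the product because the restriction map is surjective \cite[\S3.1]{BK}.

\subsection{The nonvanishing theorem}

\begin{theorem}\label{nonzero}
In each of the following cases, the map
$d_{p,q}:\ext^{k+1}W\otimes H_p\to H_q$ of Theorem~\ref{main} is
surjective for every admissible pair $(p,q)$.
\begin{enumerate}
\item $G=\prod\mathrm{SL}_{n_i+1}$ and $X=\prod\P^{n_i}$, with $\lambda$
and $\Fc$ arbitrary.
\item $X$ is a product of flag varieties of Picard rank one and $\Fc$ is a
line bundle, with $\lambda$ arbitrary.
\item $X$ and $\Fc$ are arbitrary, and
$\langle\lambda,\alpha^\vee\rangle\ge c$ for all simple roots
$\alpha\in\Phi(\uf)$. Here $c$ is a constant depending only on $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $H_q$ is irreducible, it is enough to verify the condition of
Lemma~\ref{criterion}. By (F1), it holds whenever $\eta$ is an extremal
vector in an irreducible submodule of $\ext^{k+1}V$. We show that this is
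so in the first two cases.

In case (1), $\uf$ kills $\xi$ and maps $\uf^-\xi$ into $K\xi$, so it
kills $\xi\wedge\ext^k(\uf^-\xi)$. Up to a character, this $L$-module is
$\ext^k\uf^-$. Write $\uf^-=\bigoplus_i\uf_i^-$ according to the factors
of $X$. Then $Y_\Gamma$ lies in a summand $\bigotimes_i\ext^{k_i}\uf_i^-$.
This summand is irreducible, and its weights form a single orbit of the
Weyl group of $L$. Hence $\eta$ is conjugate to a highest weight vector
for $G$.

In case (2), a line bundle on a factor of $X$ has cohomology only in
degree $0$ or in top degree, by Kodaira vanishing. So $\Gamma$ contains
either all or none of the roots of $\uf$ belonging to each factor. The
span of $\xi$ and the $Y_{\beta_i}\xi$ is then $B$-stable, and $\eta$ is a
highest weight vector.

Case (3) takes three steps.

\emph{Step 1.} We find a weight vector $\varphi\in(\ext^k\uf^-)^*$ such
that $\varphi(Y_\Gamma)\ne0$ and
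\begin{equation}\label{levi}
 Y_\alpha^{\langle\kappa_p,\alpha^\vee\rangle+1}\varphi=0
 \quad\text{for all positive roots $\alpha$ of $L$.}
\end{equation}
By \eqref{signs}, $\kappa_p$ and $\kappa_q$ are dominant for $L$. It
suffices to check \eqref{levi} for simple $\alpha$. Indeed, those are the
defining relations, over the negative nilradical of $L$, of the irreducible
$L$-module with highest weight $\kappa_p$, and the other relations hold in
that module.

Choose $N$, depending only on $G$, such that $Y_\alpha^N$ kills $\ext\gf$
for all $\alpha\in\Phi^+$. Let $\Pi$ be the set of simple roots $\alpha$
of $L$ with $\langle\kappa_p,\alpha^\vee\rangle<N$, and let
$L_\Pi\subset L$ be the corresponding Levi subgroup. Condition
\eqref{levi} is automatic for simple roots outside $\Pi$.

Divide $\Phi(\uf)$ into classes modulo $\Z\Pi$. For $\alpha\in\Pi$, the
number
\[
 (\chi_q,\alpha)=(\chi_p,\alpha)=(\kappa_p+w_p\rho,\alpha)
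\]
is bounded in terms of $G$. So there is a constant $c'$, depending only on
$G$, such that $|(\chi_t,\beta-\beta')|\le c'$ whenever $t\in\{p,q\}$ and
$\beta,\beta'$ lie in one class. Say that $\Phi_t$ \emph{cuts} a class
$\Sigma$ if it contains some but not all of its roots. In that case
$|(\chi_t,\beta)|\le c'$ for all $\beta\in\Sigma$. On the other hand,
\[
 (\chi_q-\chi_p,\beta)=(k+1)(\lambda,\beta)\ge c
 \quad\text{for }\beta\in\Phi(\uf).
\]
Take $c>2c'$. Then no class is cut by both $\Phi_p$ and $\Phi_q$. Hence
$\Gamma\cap\Sigma$ is always one of the sets $\emptyset$,
$\Sigma\cap\Phi_p$ and $\Sigma\setminus\Phi_q$.

The span $\uf^-_\Sigma$ of the $Y_\beta$, $\beta\in\Sigma$, is an
$L_\Pi$-module. Let $\alpha\in\Pi$. Since $(\chi_t,\alpha)>0$, the span of
the $Y_\beta$ with $\beta\in\Sigma\cap\Phi_p$ is stable under $X_\alpha$,
and the span of those with $\beta\in\Sigma\setminus\Phi_q$ is stable under
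$Y_\alpha$. So in $\ext\uf^-=\bigotimes_\Sigma\ext\uf^-_\Sigma$, the vector
$Y_\Gamma$ is a tensor product of highest and lowest weight vectors for
$L_\Pi$. Repeated use of (F1) gives an $L_\Pi$-map from $\ext^k\uf^-$ to an
irreducible module which takes $Y_\Gamma$ to an extremal vector. Let
$\varphi$ be the pullback of the dual extremal vector.

Then $\varphi(Y_\Gamma)\ne0$, and $\varphi$ is extremal in an irreducible
$L_\Pi$-submodule. For $\alpha\in\Pi$, its weight takes on $\alpha^\vee$
the value
$\langle\kappa_p-\kappa_q,\alpha^\vee\rangle
\le\langle\kappa_p,\alpha^\vee\rangle$. This gives \eqref{levi}.

\emph{Step 2.} We lift $\varphi$ to $\ext^{k+1}W$. Let $U^-=\exp\uf^-$.
Restriction embeds $W$ in $K[U^-]$, and this embedding is dual to the
surjection $U(\uf^-)\to V$, $u\mapsto u\xi$. Regard the source as a
generalized Verma module. The kernel is then generated by the highest
weight vectors $Y_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}$, for simple
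$\alpha\in\Phi(\uf)$. So, in the grading by height, $W$ contains all
functions on $U^-$ of degree at most $c$. Take $c$ to be at least the
height of $2\rho$. Then for every $\psi\in(\ext^k\uf^-)^*$, the function
\begin{equation}\label{lift}
 (g_0,\dots,g_k)\longmapsto
 \psi\big(\log(g_0^{-1}g_1)\wedge\dots\wedge\log(g_0^{-1}g_k)\big)
\end{equation}
on $(U^-)^{k+1}$ belongs to $W^{\otimes(k+1)}$. Let $z_\psi$ be its image
in $\ext^{k+1}W$.

The function \eqref{lift} is invariant under simultaneous left translation
by $U^-$, so $\uf^-$ kills $z_\psi$. The map $\psi\mapsto z_\psi$ is
$L$-equivariant up to the character $-(k+1)\lambda$. If $g_j=\exp y_j$,
then the part of \eqref{lift} of ordinary degree $k$ in the $y_j$ is
\[
 \psi\big((y_1-y_0)\wedge\dots\wedge(y_k-y_0)\big),
\]
which is alternating in $y_0,\dots,y_k$. Pairing with $\eta$ takes an
alternating sum of $k$th order derivatives at the origin. Therefore
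$\langle z_\psi,\eta\rangle=(k+1)!\,\psi(Y_\Gamma)$.

In particular, $z=z_\varphi$ has weight $\kappa_p-\kappa_q$, is killed by
$\uf^-$, satisfies the relations \eqref{levi}, and has
$\langle z,\eta\rangle\ne0$.

\emph{Step 3.} Apply (F2) with $u_1\in V_{\nu_q}^*$ of weight $-\kappa_q$,
with $u_2=v_p$, and with
\[
 \Psi=\{\gamma:(\chi_q,\gamma)<0\}
 =\Phi_q\cup-(\Phi^+\setminus\Phi_q).
\]
The conditions on $z$ for the negative roots in $\Psi$ hold by Step~2. If
$\beta\in\Phi_q$, then $Y_\beta z=0$, so $z$ is killed by
$X_\beta^{\langle\kappa_q-\kappa_p,\beta^\vee\rangle+1}$. This implies the
required condition, since $\langle\kappa_q,\beta^\vee\rangle\le0$. We get
an equivariant map $V_{\nu_q}^*\otimes V_{\nu_p}\to\ext^{k+1}W$ taking
$u_1\otimes v_p$ to $z$. The corresponding map
$\ext^{k+1}V\otimes V_{\nu_p}\to V_{\nu_q}$ is nonzero on
$\eta\otimes v_p$, because $\langle z,\eta\rangle\ne0$.
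\end{proof}

\section{The Maps for Segre--Veronese Embeddings}

\subsection{Toric Jacobians}
Let $X=\P^{n_1}\times\dots\times\P^{n_l}$ and
$G=\prod\mathrm{SL}_{n_i+1}$. Take $\Oc_X(1)=\Oc(d_1,\dots,d_l)$ and
$\Fc=\Oc(m_1,\dots,m_l)$. Let $S^{(i)}=K[x_{i0},\dots,x_{in_i}]$ be the
coordinate ring of the $i$th factor. An integer $p$ is regular when no
$m_i+pd_i$ lies in $[-n_i,-1]$. In that case put
\[
 I_p=\{i:m_i+pd_i<0\},\qquad
 e_i(p)=\begin{cases}m_i+pd_i&i\notin I_p,\\
 -m_i-pd_i-n_i-1&i\in I_p,\end{cases}
\]
so that
\begin{equation}\label{SVterms}
 H_p\simeq\bigotimes_{i\in I_p}\big(S^{(i)}_{e_i(p)}\big)^*\otimes
 \bigotimes_{i\notin I_p}S^{(i)}_{e_i(p)}.
\end{equation}
We regard elements of the dual spaces as differential operators with
constant coefficients. Number the factors so that each $I_p$ is a final
segment.

For an admissible pair let $I=I_p\setminus I_q$, so that
$k=\sum_{i\in I}n_i$. The toric Jacobian in the factors indexed by $I$ is
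\[
 J_I(f_0,\dots,f_k)=\frac1{\prod_{i\in I}x_{i0}}
 \det\begin{pmatrix}f_0&\cdots&f_k\\[3pt]
 \dfrac{\partial f_0}{\partial x_{ij}}&\cdots&
 \dfrac{\partial f_k}{\partial x_{ij}}\end{pmatrix}_{i\in I,\ 1\le j\le n_i}.
\]
A polynomial $F$ of the same multidegree as $J_I$ gives a map
$H_p\to H_q$, written $h\mapsto F*h$. We define it one factor at a time.
For $i\notin I_p$ it is multiplication by $F$. For $i\in I_q$ it is the
transpose of multiplication by $F$. For $i\in I$ it applies the
differential operator $h$ to $F$.

\begin{corollary}\label{SV}
In the Tate resolution of $\Oc(m_1,\dots,m_l)$, the maps can be chosen to
be $d_{p,q}=(-1)^{kp+\binom{k+1}2}J_{p,q}\circ\Theta_{p,q}$, where
\[
 J_{p,q}(f_0\wedge\dots\wedge f_k\otimes h)=
 \prod_{i\in I}\frac{(e_i(p)+n_i)!\,(e_i(q)+n_i)!}{(e_i(p)+e_i(q)+n_i)!}
 \;J_I(f_0,\dots,f_k)*h.
\]
All of these maps are equivariant and surjective.
\end{corollary}

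\begin{proof}
By Theorems~\ref{main} and~\ref{nonzero}, we only have to rewrite
\eqref{Jdef}. Consider one factor $\mathrm{SL}_{n+1}$, and take the matrix
units $E_{10},\dots,E_{n0}$ as the root vectors of $\uf^-$. Let $x$ be the
initial column of $g$, and let $y$ be the initial row of $g^{-1}$. The
$D_\beta$ differentiate a polynomial in $x$ along the remaining columns of
$g$. By Euler's formula and $\det g=1$, the function $J_\Gamma$ depends on
$g$ only through $x$. Taking the remaining columns to be standard basis
vectors, the first of them divided by $x_0$, we get $J_\Gamma=J_I$.

This factor contributes to $H_p$ the forms of degree $e(p)$ in $x$ or in
$y$. Identify the operator $\varphi(\partial)\in S_e^*$ with the function
$(e+n)!\,\varphi(y)$. Let $\int$ be the invariant integral on
$K[\mathrm{SL}_{n+1}]$. For forms $\varphi$ and $F$ of degree $e$,
integration over the unit sphere, where $y=\bar x$, gives
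\[
 \int\varphi(y)F(x)=\frac{n!}{(e+n)!}\,\varphi(\partial)F.
\]
By Schur orthogonality, $\pi_q$ does not change integrals against the
complex conjugates of elements of $H_q$, and this property determines
$\pi_q$. For $i\notin I_p$ and for $i\in I_q$, we obtain multiplication
and its transpose. For $i\in I$, we have $\deg\varphi=e(p)$ and
$\deg F=e(p)+e(q)$. Integrating against forms of degree $e(q)$ in $y$
gives
\[
 \pi_q\big(\varphi(y)F(x)\big)=
 \frac{(e(q)+n)!}{(e(p)+e(q)+n)!}\,\varphi(\partial)F.\qedhere
\]
\end{proof}

\subsection{Cases where the Jacobian suffices}

\begin{corollary}\label{pure}
Let $\Fc$ be a line bundle on one of the following embedded varieties,
with its usual group $G$:
\begin{enumerate}
\item the Segre embedding of $\P^a\times\P^b$;
\item the quadratic Veronese embedding of $\P^n$, the Pl\"ucker embedding
of $\mathrm{Gr}(2,n)$, a smooth quadric of dimension at least $3$, the
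spinor tenfold in $\P^{15}$, or the Cayley plane in $\P^{26}$.
\end{enumerate}
Then every $d_{p,q}$ is a nonzero scalar multiple of $J_{p,q}$.
\end{corollary}

\begin{proof}
We may assume $k>0$. Both maps are nonzero by Theorem~\ref{nonzero}, so it
suffices to show that the equivariant maps
$\ext^{k+1}W\otimes H_p\to H_q$ form a space of dimension one.

(1) Write $W=W_1\otimes W_2$, and let $S_{s,t}$ be the space of forms of
bidegree $(s,t)$. We use the Cauchy formula
$\ext^jW=\bigoplus_{|\sigma|=j}\mathbb S_\sigma W_1\otimes
\mathbb S_{\sigma'}W_2$. If $I$ consists of both factors, then $k=a+b$ and
$H_p^*\otimes H_q=S_{b-s,a-t}\otimes S_{s,t}$ for some $s,t$. Comparing
degrees, a summand of $\ext^{a+b+1}W$ can occur here only if $\sigma$ has
a column of length $a+1$ and a row of length $b+1$. So $\sigma$ is a hook.
The summand is then $S_{b,a}$, which occurs once.

If $I$ consists of the factor $\P^b$, then $k=b$ and $\mathrm{SL}(W_2)$
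acts trivially on $H_p$ and $H_q$. Its invariants in $\ext^{b+1}W$ form
one copy of $S_{b+1,0}$, which occurs once in $H_p^*\otimes H_q$ by
Pieri's formula. The factor $\P^a$ is handled in the same way.

(2) Here $k=\dim X$. By Serre duality, the Cartan product of $H_p^*$ and
$H_q$ is $M=H^0(K_X(k+1))$. The Jacobian is a nonzero map
$\ext^{k+1}W\to M$, so $M$ occurs in $\ext^{k+1}W$. In each case $W$ is an
abelian nilradical in a simple Lie algebra, with $\gf$ the semisimple part
of the Levi subalgebra. Hence $\ext^{k+1}W$ is multiplicity free
\cite[\S8]{Ko}. Moreover $\ext^2W$ is irreducible. On a tensor power of
$W$, the Casimir operator is a constant plus the sum of the Casimir
operators of all pairs of factors, so it acts on $\ext^{k+1}W$ by a
scalar. Every constituent of $H_p^*\otimes H_q$ other than $M$ has a
smaller Casimir eigenvalue than $M$. So $M$ is the only common
constituent, and it occurs once on each side.
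\end{proof}

For $\P^a\times\P^b$, the polynomial $J_I$ is the toric Jacobian when
$|I|=2$ and a Sylvester form when $|I|=1$. Also, applying
$\varphi(\partial)$ to $F(x)$ is the same as pairing $\varphi$ with the
$x'$-variables of $F(x'+x)$. Thus, up to the normalization of the scalars,
part (1) is the main theorem of \cite{CM1}.

\begin{remark}
The factor $\Theta_{p,q}$ is needed in general. Embed $\P^1$ by $\Oc(3)$
and take $\Fc=\Oc_{\P^1}(2)$. The only diagonal map is
$\ext^2S_3\otimes S_2^*\to S_2$. By \cite{ES}, its determinant at
$f_0\wedge f_1$ is a constant times the resultant. The cubics $x_0^2x_1$
and $x_0^3+x_0x_1^2$ have a common zero. Their Jacobian is a nonzero
multiple of $x_0^2x_1^2-x_0^4$, whose second partial derivatives are
linearly independent. So $J_{p,q}$ alone is not a Tate differential.
\end{remark}

\begin{remark}
Over a field of characteristic $\ell>0$, embed $\P^1$ by $\Oc(\ell)$ and
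take $\Fc=\Oc_{\P^1}(-2)$. The pencil $U$ spanned by $x_0^\ell$ and
$x_1^\ell$ has no base points. By \cite[\S1]{ES}, any Tate differential
therefore restricts to an isomorphism
\[
 \big(\ext^2U\otimes H^1(\Fc)\big)\oplus(U\otimes S_{\ell-2})
 \longrightarrow S_{2\ell-2}.
\]
The first summand is a trivial representation of the algebraic group
$\mathrm{SL}_2$, while $S_{2\ell-2}$ has no nonzero invariants. So no
equivariant choice of the differentials exists.
\end{remark}

\end{document}
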